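\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

{\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\B}{\operatorname{B}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ot}{\otimes}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
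\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\cb}{_{\mathrm{cb}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\actson}{\curvearrowright}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of unique Cartan decomposition\vspace{0.5ex}\\
for arbitrary actions of free groups}

\bigskip

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We give a short proof of the theorem of Popa and Vaes that $\rL^\infty(X) \rtimes \F_n$ has only one Cartan subalgebra up to unitary conjugacy, whatever the free ergodic probability measure preserving action $\F_n \actson X$. The proof covers all the weakly amenable groups in their theorem, and it also gives their general dichotomy for normalizers. The Ryll-Nardzewski theorem replaces Ozawa's optimization over approximate identities, a polar decomposition replaces the analysis of states in the bidual, and the deformation argument is reduced to the construction of one central state.
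\end{abstract}

\section{Introduction and main results}

Each free ergodic probability measure preserving (pmp) action $\Gamma \actson (X,\mu)$ of a countably infinite group gives rise to a II$_1$ factor $\rL^\infty(X) \rtimes \Gamma$. In this factor, $\rL^\infty(X)$ is a \emph{Cartan subalgebra}: it is maximal abelian and the unitaries that normalize it generate the factor. This inclusion encodes the orbit equivalence relation of the action \cite{FM75}. So if all Cartan subalgebras are conjugate, the factor alone determines the orbits.

Ozawa and Popa \cite{OP07} proved the first such uniqueness theorem, for profinite actions of the free groups $\F_n$, $2 \leq n \leq \infty$. Popa and Vaes \cite{PV11} then removed every assumption on the action. By Gaboriau's work \cite{Ga01}, it follows that $n$ can be recovered from $\rL^\infty(X) \rtimes \F_n$. The purpose of this article is to give a simpler proof of the theorem of Popa and Vaes, in its full generality. We first recall the notions that appear in it.

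\begin{definition}
A countable group $\Gamma$ is \emph{weakly amenable} \cite{CH88} if there are finitely supported functions $f_n : \Gamma \to \C$, converging to $1$ pointwise, such that the multipliers $m_n : \lambda_g \mapsto f_n(g) \lambda_g$ of $\rL(\Gamma)$ satisfy $\sup_n \|m_n\|\cb < \infty$.

Let $\eta : \Gamma \to \cO(K_\R)$ be an orthogonal representation. We also write $\eta$ for its complexification, acting on $K$. It is \emph{amenable} if some state on $\B(K)$ is invariant under all $\Ad \eta_g$, and \emph{mixing} if its coefficients belong to $c_0(\Gamma)$. A \emph{$1$-cocycle} into $\eta$ is a map $c : \Gamma \to K_\R$ with $c(gh) = c(g) + \eta_g c(h)$. It is \emph{proper} if the sets $\{g \mid \|c(g)\| \leq R\}$ are finite.
\end{definition}

\begin{theorem}[{\cite[Theorem 1.2]{PV11}}]\label{thm.cartan}
Let $\Gamma$ be a weakly amenable group with a $1$-cocycle $c$ into a nonamenable representation $\eta$. Assume that one of the following holds.
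\begin{enumerate}
\item The cocycle $c$ is unbounded and $\eta$ is mixing.
\item The cocycle $c$ is proper.
\end{enumerate}
Let $\Gamma \actson (X,\mu)$ be a free ergodic pmp action and $M = \rL^\infty(X) \rtimes \Gamma$. If $A \subset M$ is maximal abelian and its normalizer $\cN_M(A)''$ is a subfactor of finite index, then $A$ is unitarily conjugate to $\rL^\infty(X)$. In particular, this applies to every Cartan subalgebra of $M$.
\end{theorem}

A group with $\beta_1^{(2)}(\Gamma) > 0$ is nonamenable and has an unbounded $1$-cocycle into the regular representation (see \cite{PT07}). So all weakly amenable groups with $\beta_1^{(2)}(\Gamma) > 0$ are in the first family. The free groups are in both families.

We also obtain the relative strong solidity theorem of Popa and Vaes. The terminology is recalled in Section \ref{sec.intertwine}.

\begin{theorem}[{\cite[Theorem 1.6]{PV11}}]\label{thm.solid}
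Assume that $\Gamma$ is weakly amenable and has a proper $1$-cocycle into a representation weakly contained in the regular one. Let $M = B \rtimes \Gamma$ for a trace preserving action on a tracial von Neumann algebra $B$. If $A \subset M$ is amenable relative to $B$ and $A \not\prec_M B$, then $\cN_M(A)''$ is amenable relative to $B$.
\end{theorem}

Both results are deduced from Theorem \ref{thm.key} below. That theorem also implies \cite[Theorem 3.1]{PV11}, from which the other results of that paper are derived (see Corollary \ref{cor.dichotomy}).

The proof in \cite{PV11} has two halves, following the pattern of \cite{OP07,OP08}. The first half turns weak amenability into a relative weak compactness property. It is used again for hyperbolic groups in \cite{PV12}, and the lecture notes \cite{Ho13} follow these two papers. The most economical version of it that we know is due to Brothier, Deprez and Vaes \cite[Section 2]{BDV17}, who avoid the reduction to trivial actions. Both \cite{PV11} and \cite{BDV17} rely on Ozawa's method \cite{Oz10}: one defines a class of ``adapted'' maps and a norm on this class, chooses an approximate identity of minimal norm, and shows that it is almost invariant. The absolute value of the limit functional has the wrong restriction to $M$, and this is repaired by a normal--singular decomposition in the bidual and a Radon--Nikodym argument. The second half of \cite{PV11} applies a malleable deformation. It distinguishes two cases according to the central projections of the normalizer, and it needs a transversality inequality and a second pass through the bidual. Other versions of the second half, for other classes of groups, are given in \cite{PV12,BDV17}; see also \cite[Theorem 1.5]{BIP18} for properly proximal groups.

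We keep the two halves, but need none of the devices just listed. No result of \cite{PV11} or \cite{Oz10} is used. The main tools that we quote are the Ryll-Nardzewski theorem, the factorization of completely bounded maps, the standard form of a von Neumann algebra, and Popa's conjugacy criterion.

\subsection*{Comments on the proofs}

Let $M = B \rtimes \Gamma$ and let $A \subset M$ be amenable relative to $B$. Write $\cG = \cN_M(A)$.

\vspace{1ex}

{\bf Step 1: an equivariant completely bounded map.} The left action of $M$ and the right action of $A$ on $\rL^2(M) \ot_B \rL^2(M)$ generate a von Neumann algebra $\cS$, on which $\cG$ acts. Weak amenability gives normal maps $\cS \to \B(\rL^2(M))$ that are uniformly completely bounded. This setting is taken from \cite{BDV17}. We pass to a limit $\cE$ at once and never return to the approximate identity. For free groups, $\cE$ is completely positive and already gives a $\cG$-invariant state on $\cS$, so that Step 2 can be skipped (Remark \ref{rem.cmap}).

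\vspace{1ex}

{\bf Step 2: an invariant state.} The translates of $\cE$ considered by Ozawa give functionals $\langle \pi(\,\cdot\,) \xi_v,\zeta_w\rangle$ on $\cS$, where the vectors $\xi_v,\zeta_w$ are bounded and indexed by $\cG$. The main new observation is that, when either variable is fixed, these functionals lie in a linear image of a Hilbert ball, which is weakly compact. Applying the Ryll-Nardzewski theorem in each variable gives an invariant functional (Lemma \ref{lem.fixed}). This is a vector valued relative of the known fact that Herz--Schur multipliers are weakly almost periodic and therefore have a mean, see \cite{HKL14}. A polar decomposition then makes the functional positive without changing its values on $M$ (Lemma \ref{lem.positive}).

\vspace{1ex}

{\bf Step 3: one central state.} The cocycle defines isometries $V_t$ into a Fock space. They are a Hilbert space version of the Gaussian deformation of \cite{Si10}. As in \cite{OP07,PV11}, we apply them to a vector that implements the invariant state. Letting $t \to 0$ gives a single state that is central for $\cG''$, and both sides of the dichotomy are read off from its value on the vacuum projection. For the first family in Theorem \ref{thm.cartan} we add a mixing argument due to Peterson \cite{Pe06} and Chifan--Peterson \cite{CP10}, which we prove in the form we need.

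\section{Preliminaries}

\subsection{Terminology}

Throughout, $B$ is a von Neumann algebra with a faithful normal tracial state $\tau$, the countable group $\Gamma$ acts on $B$ preserving $\tau$, and $M = B \rtimes \Gamma$. We write $x = \sum_g x_g u_g$, with $x_g \in B$, for the Fourier expansion of $x \in M$. We denote by $\widehat{x} \in \rL^2(M)$ the vector given by $x$ and by $x\op$ the right multiplication by $x$ on $\rL^2(M)$, and we put $\overline{x} = (x^*)\op$. Every unitary representation $\pi$ of $\Gamma$ on a Hilbert space $H$ defines a normal $*$-homomorphism
$$\Delta_\pi : M \to \B(H) \ovt M : \Delta_\pi(b u_g) = \pi_g \ot b u_g \; .$$
A functional $\Psi$ is \emph{$P$-central} if $\Psi(xS) = \Psi(Sx)$ for all $x \in P$ and all $S$ in its domain.

\subsection{Intertwining and relative amenability}\label{sec.intertwine}

Let $A \subset M$ be a von Neumann subalgebra. By \cite[Theorem 2.1 and Corollary 2.3]{Po03}, Popa's intertwining relation $A \prec_M B$ fails precisely when there is a net of unitaries $a_k \in A$ with $\|E_B(x a_k y)\|_2 \to 0$ for all $x,y \in M$. In that case, there is a sequence satisfying
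\begin{equation}\label{eq.escape}
a_k \in \cU(A) \quad\text{and}\quad \lim_k \|(a_k)_g\|_2 = 0 \quad\text{for all}\;\; g \in \Gamma \; .
\end{equation}
We use the following conjugacy criterion \cite[Theorem A.1]{Po01}: if $M$ is a II$_1$ factor, if $A$ and $B$ are maximal abelian subalgebras whose normalizers generate factors, and if $A \prec_M B$, then $A$ and $B$ are unitarily conjugate.

Let $q \in M$ be a projection. A von Neumann subalgebra $A \subset qMq$ is \emph{amenable relative to $B$} if the corner $q \langle M,e_B \rangle q$ of the basic construction carries an $A$-central positive functional that equals $\tau$ on $qMq$. An abelian $A \subset M$ always has this property: average the vector state of $\widehat{1}$ with an invariant mean on $\cU(A)$. When $q=1$, relative amenability provides, by \cite[Theorem 2.1]{OP07}, a net $\zeta_j \in \rL^2 \langle M,e_B \rangle$ with
\begin{equation}\label{eq.relamen}
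\langle x \zeta_j,\zeta_j \rangle \to \tau(x) \quad\text{and}\quad \|a \zeta_j - \zeta_j a\| \to 0 \quad\text{for all}\;\; x \in M, a \in A \; .
\end{equation}
The map $u_g e_B x \mapsto \delta_g \ot \widehat{u_g x}$ extends to a unitary, by which we identify
\begin{equation}\label{eq.basic}
\rL^2 \langle M,e_B \rangle = \ell^2(\Gamma) \ot \rL^2(M) \; .
\end{equation}
Then $x \in M$ acts on the left as $\Delta_\lambda(x)$ and on the right as $1 \ot x\op$.

\subsection{The standard form of a crossed product}\label{sec.standard}

We recall the following from \cite[Sections IX.1 and X.1]{Ta03}. The standard Hilbert space $\rL^2(\cS)$ of a von Neumann algebra $\cS$ is an $\cS$-$\cS$-bimodule. Every normal state $\vphi$ has a canonical vector $\xi_\vphi$, with
$$\langle T \xi_\vphi,\xi_\vphi \rangle = \langle \xi_\vphi T,\xi_\vphi \rangle = \vphi(T) \quad\text{and}\quad \|\xi_\vphi - \xi_{\vphi'}\|^2 \leq \|\vphi - \vphi'\| \; .$$
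The formula $U_\alpha \xi_\vphi = \xi_{\vphi \circ \alpha^{-1}}$ defines a unitary representation of the automorphism group of $\cS$. It satisfies $U_\alpha(S \xi T) = \alpha(S) U_\alpha(\xi) \alpha(T)$ and $U_{\Ad u} \xi = u \xi u^*$.

If $\cS = N \rtimes \Gamma$, with canonical conditional expectation $E_N$, then
$$\rL^2(\cS) = \bigoplus_{g \in \Gamma} u_g \rL^2(N) \; ,$$
where the $N$-$N$-subbimodule $\rL^2(N)$ is the closed linear span of the vectors $\xi_{\vphi \circ E_N}$. So $U_\alpha$ preserves $\rL^2(N)$ whenever $\alpha$ commutes with $E_N$. In particular, $u_g \rL^2(N) = \rL^2(N) u_g$.

\subsection{\boldmath The deformation given by a $1$-cocycle}\label{sec.deform}

Let $c$ be a $1$-cocycle into $\eta : \Gamma \to \cO(K_\R)$. By Schoenberg's theorem, $\psi_t(b u_g) = \exp(-t \|c(g)\|^2) \, b u_g$ defines, for $t > 0$, a normal, unital, trace preserving, completely positive map on $M$. We have
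$$\|\psi_t(x)\|_2^2 = \sum_{g \in \Gamma} \exp(-2t \|c(g)\|^2) \, \|x_g\|_2^2 \quad\text{and}\quad \tau(x^* \psi_t(x)) = \|\psi_{t/2}(x)\|_2^2 \; .$$
So if $c$ is proper, a sequence as in \eqref{eq.escape} satisfies $\|\psi_t(a_k)\|_2 \to 0$ for all $t > 0$. We measure the effect of the deformation on $x \in M$ by
$$|x|_t := \bigl( 2 \|x\|_2^2 - 2 \|\psi_{t/2}(x)\|_2^2 \bigr)^{1/2} \; .$$
For fixed $x$, this tends to $0$ as $t \to 0$.

\begin{lemma}\label{lem.translate}
Let $(a_k)$ be a sequence of contractions in $M$ with $\|\psi_t(a_k)\|_2 \to 0$ for all $t > 0$. Then $\|\psi_t(x a_k)\|_2 \to 0$ for all $x \in M$ and $t > 0$.
\end{lemma}
\begin{proof}
Since $\|\psi_t(x a_k)\|_2 \leq \|x\|_2$, we may assume that $x = b u_g$. From $\|c(h)\|^2 \leq 2 \|c(gh)\|^2 + 2 \|c(g)\|^2$, we get $\|\psi_t(x a_k)\|_2 \leq \|b\| \exp(t \|c(g)\|^2) \, \|\psi_{t/2}(a_k)\|_2$.
\end{proof}

Consider the Fock space $F = \bigoplus_{n \geq 0} K^{\ot n}$, with the representation $\gamma = \bigoplus_{n \geq 0} \eta^{\ot n}$. The orthogonal complement of the vacuum vector is $K \ot F$, on which $\gamma$ acts as $\eta \ot \gamma$. For $f \in K_\R$, put
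$$\Exp(f) = \exp(-\|f\|^2/2) \sum_{n \geq 0} \frac{f^{\ot n}}{\sqrt{n!}} \; .$$
Then $\Exp(0)$ is the vacuum vector, $\gamma_g \Exp(f) = \Exp(\eta_g f)$ and $\langle \Exp(f),\Exp(f') \rangle = \exp(-\|f-f'\|^2/2)$.

We call an $M$-$M$-bimodule $\cH = \bigoplus_{g \in \Gamma} \cH_g$ \emph{graded} if $B u_g \cdot \cH_h \subset \cH_{gh}$ and $\cH_h \cdot B u_g \subset \cH_{hg}$. The algebra $\B(F) \ovt M$ acts on $F \ot \cH$ from the left. We view $F \ot \cH$ as an $M$-$M$-bimodule, with $x \cdot \zeta = \Delta_\gamma(x) \zeta$ and with the right action on the second leg. For $t \geq 0$, define the isometry
$$V_t : \cH \to F \ot \cH : V_t \xi = \Exp(\sqrt{2t} \, c(g)) \ot \xi \quad\text{for}\;\; \xi \in \cH_g \; .$$
The isometry $V_0$ is bimodular. Hence the vacuum projection $e := V_0 V_0^* \in \B(F) \ot 1$ commutes with both actions of $M$. The operator $D_t := V_0^* V_t$ acts on $\cH_g$ as the scalar $\exp(-t \|c(g)\|^2)$. So,
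$$0 \leq D_t \leq 1 \quad\text{and}\quad e V_t = V_0 D_t \; .$$

\begin{lemma}\label{lem.V}
For $x \in M$, $\xi \in \cH$ and $t > 0$, we have
\begin{equation}\label{eq.compress}
V_t^*(x \cdot V_t \xi) = \psi_t(x) \xi \quad\text{and}\quad V_t^*((V_t \xi) \cdot x) = \xi \psi_t(x) \; .
\end{equation}
If $\xi$ is \emph{tracial,} meaning that $\langle y \xi,\xi \rangle = \langle \xi y,\xi \rangle = \tau(y)$ for all $y \in M$, then
\begin{equation}\label{eq.error}
\|x \cdot V_t \xi - V_t(x \xi)\| = \|(V_t \xi) \cdot x - V_t(\xi x)\| = |x|_t \; .
\end{equation}
The same holds for vectors $\xi$ in a Hilbert space ultrapower of $\cH$.
\end{lemma}
\begin{proof}
By normality, it is enough to check \eqref{eq.compress} for $x = b u_g$ and $\xi \in \cH_h$. It then follows from $\|\eta_g c(h) - c(gh)\| = \|c(g)\| = \|c(h) - c(hg)\|$. By \eqref{eq.compress}, the square of the first norm in \eqref{eq.error} is $\tau(\psi_t(x^* x)) + \tau(x^* x) - 2 \tau(x^* \psi_t(x)) = |x|_t^2$. The second norm is computed in the same way. Since \eqref{eq.compress} consists of identities between bounded operators, it passes to ultrapowers, and hence so does \eqref{eq.error}.
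\end{proof}

\subsection{Two lemmas on invariant functionals}

The Ryll-Nardzewski theorem \cite{RN67} says that if a group of linear isometries of a Banach space preserves a nonempty weakly compact convex set, then it fixes a point of that set.

\begin{lemma}\label{lem.fixed}
Let a group $G$ act on a Banach space $Z$ by linear isometries. Let $H$ be a Hilbert space and $\Theta : H \times H \to Z$ a bounded sesquilinear map. Assume that $(\xi_v)_{v \in G}$ and $(\zeta_w)_{w \in G}$ are bounded families in $H$ with
$$u \cdot \Theta(\xi_v,\zeta_w) = \Theta(\xi_{uv},\zeta_{uw}) \quad\text{for all}\;\; u,v,w \in G \; .$$
Then the closed convex hull of $\{\Theta(\xi_v,\zeta_w) \mid v,w \in G\}$ contains a $G$-fixed point.
\end{lemma}
\begin{proof}
The closed convex hulls $C_1$ of $(\xi_v)$ and $C_2$ of $(\zeta_w)$ are weakly compact. Let $G$ act isometrically on $\ell^\infty(G,Z)$ by $(u \cdot f)(w) = u \cdot f(u^{-1} w)$, and consider the bounded linear map
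$$L : H \to \ell^\infty(G,Z) : (L\xi)(w) = \Theta(\xi,\zeta_w) \; .$$
Our assumption says that $u \cdot L\xi_v = L\xi_{uv}$. The set $L(C_1)$ is weakly compact and convex, and so equals the closed convex hull of the $L\xi_v$. Hence it is $G$-invariant and contains a fixed point $L\xi$, with $\xi \in C_1$. This means that $u \cdot \Theta(\xi,\zeta_w) = \Theta(\xi,\zeta_{uw})$ for all $u,w$. For the same reason as before, the weakly compact convex set $\Theta(\xi,C_2)$ is then $G$-invariant, and so it contains a fixed point.
\end{proof}

\begin{lemma}\label{lem.positive}
Let a group $G$ act on a unital C$^*$-algebra $\cS$, preserving a unital C$^*$-subalgebra $\cS_0$. If a state $\omega$ on $\cS_0$ extends to a $G$-invariant bounded functional on $\cS$, then it extends to a $G$-invariant state on $\cS$.
\end{lemma}
\begin{proof}
We may replace the extension by its hermitian part. Let $\vphi$ be the positive part in its Jordan decomposition. Then $\vphi$ is $G$-invariant and $\omega \leq \vphi$ on $\cS_0$. Denote by $(\pi,H,\xi)$ and $(\pi_0,H_0,\xi_0)$ the GNS triples of $\vphi$ and $\omega$. The action of $G$ is implemented on $H$ and $H_0$ by unitary representations that fix $\xi$ and $\xi_0$. Define the contraction $R : H \to H_0$ by $R \, \pi(x) \xi = \pi_0(x) \xi_0$ for $x \in \cS_0$, and $R = 0$ on $(\pi(\cS_0)\xi)^\perp$. It has dense range and intertwines the representations of both $\cS_0$ and $G$. So the polar part $v$ of $R$ intertwines them as well, and $v v^* = 1$. The vector $v^* \xi_0$ is therefore fixed by $G$, and its vector state on $\cS$ extends $\omega$.
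\end{proof}

\section{Formulation of the key technical theorem}

We keep the notation $\psi_t$ and $|\,\cdot\,|_t$ of Section \ref{sec.deform}.

\begin{theorem}\label{thm.key}
Let $\Gamma$ be weakly amenable and let $c$ be a $1$-cocycle into $\eta : \Gamma \to \cO(K_\R)$. Let $A \subset M = B \rtimes \Gamma$ be amenable relative to $B$ and put $P = \cN_M(A)''$. There is a $\Delta_\eta(P)$-central positive functional $\Psi$ on $\B(K) \ovt M$ with the following two properties.
\begin{enumerate}
\item If $\Psi = 0$, then $\sup \{|a|_t \mid a \in \cU(A)\} \to 0$ as $t \to 0$.
\item Let $q$ be a central projection of $A$. If there is a sequence $a_k \in \cU(Aq)$ with $\|\psi_t(a_k)\|_2 \to 0$ for all $t > 0$, then $\Psi(\Delta_\eta(x)) = \tau(x)$ for all $x \in qMq$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm.cartan} only needs the first property. The second one gives Theorem \ref{thm.solid} and the following dichotomy.

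\begin{corollary}[{\cite[Theorem 3.1]{PV11}}]\label{cor.dichotomy}
Let $\Gamma$, $c$ and $M$ be as above. Let $q \in M$ be a nonzero projection, let $A \subset qMq$ be amenable relative to $B$ and put $P = \cN_{qMq}(A)''$. If $\inf \{\|\psi_t(a)\|_2 \mid a \in \cU(A)\} = 0$ for every $t > 0$, then $\Delta_\eta(q) (\B(K) \ovt M) \Delta_\eta(q)$ carries a $\Delta_\eta(P)$-central positive functional $\Psi$ with $\Psi \circ \Delta_\eta = \tau$ on $qMq$.
\end{corollary}

In the language of \cite{PV11}, the conclusion says that the $qMq$-$M$-bimodule $\Delta_\eta(q)(K \ot \rL^2(M))$ is left $P$-amenable.

\begin{proof}
The algebra $A_1 = A \oplus \C(1-q)$ is amenable relative to $B$: add the vector functional of $\widehat{1-q}$ to the functional given for $A$. Its normalizer contains $P$. Choose $a_k \in \cU(A)$ with $\|\psi_{1/k}(a_k)\|_2 \leq 1/k$. Since $\|\psi_t(x)\|_2$ decreases with $t$, the second property in Theorem \ref{thm.key} applies to $A_1$ and $q$.
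\end{proof}

\section{Weak amenability yields an invariant state}\label{sec.state}

Let $A \subset M$ be a von Neumann subalgebra and put $\cG = \cN_M(A)$. Denote by $N$ the von Neumann algebra on $\rL^2(M)$ generated by $B$ and $A\op$. It is normalized by the unitaries $u_g$, $g \in \Gamma$, and by the unitaries $\overline{u}$, $u \in \cG$. Let
$$\cS \subset \rL(\Gamma) \ovt \B(\rL^2(M))$$
be the von Neumann algebra generated by $1 \ot N$ and the unitaries $\lambda_g \ot u_g$. By Fell's absorption principle, $\cS = N \rtimes \Gamma$. We identify $N$ with $1 \ot N$ and $M$ with $\Delta_\lambda(M)$. Then $M$ and $A\op$ are commuting subalgebras of $\cS$. The C$^*$-algebra $\cS_0$ that they generate is weakly dense in $\cS$.

For $u \in \cG$, the automorphism $\beta_u = \Ad(1 \ot \overline{u})$ of $\cS$ fixes $M$ pointwise, sends $a\op$ to $(u a u^*)\op$ and commutes with $E_N$. So $\theta_u := \Ad u \circ \beta_u$ defines an action of $\cG$ on $\cS$ that preserves $\cS_0$.

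\begin{theorem}\label{thm.state}
If $\Gamma$ is weakly amenable and $A$ is amenable relative to $B$, there is a $\theta$-invariant state $\Omega$ on $\cS$ with $\Omega(x a\op) = \tau(xa)$ for all $x \in M$, $a \in A$.
\end{theorem}
\begin{proof}
By \eqref{eq.relamen} and \eqref{eq.basic}, the formula $\omega(x a\op) = \tau(xa)$ defines a state $\omega$ on $\cS_0$. Its GNS representation $\Lambda : \cS_0 \to \B(\rL^2(M))$ is given by the left action of $M$ and the right action of $A$, with cyclic vector $\widehat{1}$.

Take $f_n$ and $m_n$ witnessing weak amenability. Being finitely supported, $f_n$ defines a normal functional $\lambda_g \mapsto f_n(g)$ on $\rL(\Gamma)$. Consider the normal slice maps
$$\cE_n = f_n \ot \id : \cS \to \B(\rL^2(M)) \; .$$
They satisfy $\cE_n(\beta_u(T)) = \overline{u} \, \cE_n(T) \, \overline{u}^*$ and $\cE_n(x a\op) = \sum_g f_n(g) \, x_g u_g \, a\op$. The second formula shows that $m_n \ot \id$ preserves $\cS_0$ and that $\cE_n = \Lambda \circ (m_n \ot \id)$ on $\cS_0$. By Kaplansky's density theorem, $\|\cE_n\|\cb \leq \|m_n\|\cb$. Let $\cE$ be a limit point of $(\cE_n)$ for pointwise weak$^*$ convergence. Since $\sum_g f_n(g) x_g u_g$ is bounded and tends to $x$ in $\|\,\cdot\,\|_2$, we have found a completely bounded map $\cE : \cS \to \B(\rL^2(M))$ with
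\begin{equation}\label{eq.E}
\cE_{|\cS_0} = \Lambda \quad\text{and}\quad \cE(\beta_u(T)) = \overline{u} \, \cE(T) \, \overline{u}^* \quad\text{for all}\;\; u \in \cG, T \in \cS \; .
\end{equation}

By the factorization theorem for completely bounded maps \cite[Theorem B.7]{BO08}, there are a $*$-representation $\pi$ of the C$^*$-algebra $\cS$ on a Hilbert space $H$ and bounded operators $W_1,W_2 : \rL^2(M) \to H$ such that $\cE(T) = W_2^* \pi(T) W_1$. Define $\Theta : H \times H \to \cS^*$ by $\Theta(\xi,\zeta) = \langle \pi(\,\cdot\,) \xi,\zeta \rangle$. For $v,w \in \cG$, put $\xi_v = \pi(v) W_1 \widehat{v^*}$ and $\zeta_w = \pi(w) W_2 \widehat{w^*}$. These vectors are bounded and
$$\Theta(\xi_v,\zeta_w)(T) = \bigl\langle \cE(w^* T v) \, \widehat{v^*} , \widehat{w^*} \bigr\rangle \quad\text{for all}\;\; T \in \cS \; .$$
By the first half of \eqref{eq.E}, each $\Theta(\xi_v,\zeta_w)$ extends $\omega$. For $u \in \cG$, we have $(uw)^* \theta_u(T) \, uv = \beta_u(w^* T v)$ and $\widehat{(uv)^*} = \overline{u} \, \widehat{v^*}$. So the second half of \eqref{eq.E} gives
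$$\Theta(\xi_{uv},\zeta_{uw}) \circ \theta_u = \Theta(\xi_v,\zeta_w) \; .$$
We apply Lemma \ref{lem.fixed} to the action $u \cdot \vphi = \vphi \circ \theta_u^{-1}$ on $\cS^*$ and find a $\theta$-invariant bounded extension of $\omega$. Lemma \ref{lem.positive} then provides $\Omega$.
\end{proof}

\begin{remark}\label{rem.cmap}
For free groups, one can arrange that $\|m_n\|\cb \to 1$, see \cite{DH85}. Whenever this is possible, the proof ends at \eqref{eq.E}. Indeed, $\cE$ is then a unital complete contraction, hence completely positive, and $\cS_0$ lies in its multiplicative domain. So $\cE \circ \theta_u = \Ad(u \overline{u}) \circ \cE$. Since $u \overline{u}$ fixes $\widehat{1}$, we can take $\Omega = \langle \cE(\,\cdot\,) \widehat{1},\widehat{1} \rangle$.
\end{remark}

\section{Proof of Theorem \ref{thm.key}}

We keep the notation of Section \ref{sec.state} and take $\Omega$ as in Theorem \ref{thm.state}.

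\vspace{1ex}

{\bf\boldmath A vector implementing $\Omega$.} By Section \ref{sec.standard}, $\cH = \rL^2(\cS)$ is a graded $M$-$M$-bimodule, with $\cH_g = u_g \rL^2(N)$. The left action of $A\op \subset N$ preserves every $\cH_g$ and commutes with that of $M$. For $u \in \cG$, the unitary $R_u := U_{\beta_u}^*$ is $M$-$M$-bimodular and preserves every $\cH_g$. So the isometries $V_t$ of Section \ref{sec.deform} satisfy
\begin{equation}\label{eq.commute}
V_t \, a\op = (1 \ot a\op) V_t \quad\text{and}\quad V_t R_u = (1 \ot R_u) V_t \; .
\end{equation}

Take a net of normal states $\vphi_i$ on $\cS$ that converges weakly$^*$ to $\Omega$. For every $u \in \cG$, the net $\vphi_i \circ \theta_u - \vphi_i$ tends to $0$ weakly in $\cS_*$. Passing to convex combinations, we may assume that it tends to $0$ in norm. Fix an ultrafilter that contains the tails of the index set. We work in the corresponding ultrapowers of $\cH$ and $F \ot \cH$, on which bounded operators act componentwise.

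The vector $\xi := (\xi_{\vphi_i})_i$ is tracial, implements $\Omega$ and is fixed by every $U_{\theta_u}$. The last property says that $u \xi u^* = R_u \xi$. For $a \in A$, we have $\|a \xi - a\op \xi\| = \|\Lambda(a - a\op) \widehat{1}\| = 0$. Thus,
\begin{equation}\label{eq.xi}
u \xi = R_u(\xi u) \quad\text{and}\quad a \xi = a\op \xi \quad\text{for all}\;\; u \in \cG, a \in A \; .
\end{equation}

{\bf\boldmath Construction of $\Psi$.} Define the states $\Phi_t$ on $\B(F) \ovt M$ by $\Phi_t(S) = \langle S V_t \xi,V_t \xi \rangle$, and let $\Phi$ be a weak$^*$ limit point of $\Phi_t$ as $t \to 0$. By \eqref{eq.compress}, we have $\Phi_t \circ \Delta_\gamma = \tau \circ \psi_t = \tau$. So also $\Phi \circ \Delta_\gamma = \tau$.

Fix $u \in \cG$. The unitary $Z_u : \zeta \mapsto (1 \ot R_u)(\zeta \cdot u)$ commutes with $\B(F) \ovt M$. By \eqref{eq.commute} and \eqref{eq.xi}, we have $V_t(u \xi) = (1 \ot R_u) V_t(\xi u)$. Applying \eqref{eq.error} to both sides, we get
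$$\|\Delta_\gamma(u) V_t \xi - Z_u V_t \xi\| \leq 2 |u|_t \; .$$
Hence $|\Phi_t(\Delta_\gamma(u)^* S \Delta_\gamma(u)) - \Phi_t(S)| \leq 4 |u|_t \, \|S\|$ for all $S$, and $\Phi$ is $\Delta_\gamma(\cG)$-central. By the Cauchy--Schwarz inequality, both $|\Phi(\Delta_\gamma(x) S)|$ and $|\Phi(S \Delta_\gamma(x))|$ are at most $\|x\|_2 \, \|S\|$. The linear span of $\cG$ is $\|\,\cdot\,\|_2$-dense in $P$. So $\Phi$ is $\Delta_\gamma(P)$-central.

The corner of $\B(F) \ovt M$ given by $1-e$ is $\B(K) \ovt \B(F) \ovt M$. The $*$-homomorphism $\id \ot \Delta_\gamma$ maps $\B(K) \ovt M$ into this corner and sends $\Delta_\eta(x)$ to $\Delta_\gamma(x)(1-e)$. Therefore $\Psi := \Phi \circ (\id \ot \Delta_\gamma)$ is a $\Delta_\eta(P)$-central positive functional on $\B(K) \ovt M$, and
\begin{equation}\label{eq.Psi}
\Psi(\Delta_\eta(x)) = \tau(x) - \Phi(\Delta_\gamma(x) e) \quad\text{for all}\;\; x \in M \; .
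\end{equation}

{\bf Proof of the first property.} If $\Psi = 0$, then $\Phi(e) = 1$. Since $\Phi_t(e) = \|D_t \xi\|^2$ is monotone in $t$, it converges to $1$ as $t \to 0$. Hence
$$\|V_t \xi - V_0 \xi\|^2 = 2 - 2 \langle D_t \xi,\xi \rangle \leq 2 - 2 \|D_t \xi\|^2 \to 0 \; .$$
Let $a \in \cU(A)$. By \eqref{eq.xi}, the operator $\Delta_\gamma(a) - 1 \ot a\op$ annihilates $V_0 \xi$. Using \eqref{eq.error}, \eqref{eq.commute} and \eqref{eq.xi}, we get the uniform estimate
$$|a|_t = \|(\Delta_\gamma(a) - 1 \ot a\op) V_t \xi\| \leq 2 \, \|V_t \xi - V_0 \xi\| \; .$$

{\bf Proof of the second property.} For $a \in A$, put $\rho(a) = \Delta_\gamma(a) (1 \ot \overline{a})$. The map $\rho$ preserves products and adjoints. By \eqref{eq.xi}, $\rho(a)$ fixes the vector $V_0 q \xi$ for all $a \in \cU(Aq)$. Fix $t > 0$ and put $\zeta = V_t q \xi$. For $a \in Aq$, we get from \eqref{eq.compress} and \eqref{eq.commute} that
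$$\langle \rho(a) \zeta,\zeta \rangle = \Omega(q \psi_t(a) q \, \overline{a}) = \tau(\psi_t(a) a^*) = \|\psi_{t/2}(a)\|_2^2 \; .$$
By Lemma \ref{lem.translate}, for every fixed $l$,
$$\langle \rho(a_k) \zeta,\rho(a_l) \zeta \rangle = \|\psi_{t/2}(a_l^* a_k)\|_2^2 \to 0 \quad\text{as}\;\; k \to \infty \; .$$
So the bounded sequence $\rho(a_k) \zeta$ tends to $0$ weakly. Since $\rho(a_k^*)$ fixes $V_0 q \xi$, it follows that
$$\langle D_t q \xi,q \xi \rangle = \langle \zeta,V_0 q \xi \rangle = \lim_k \langle \rho(a_k) \zeta,V_0 q \xi \rangle = 0 \; .$$
Because $D_t \geq 0$, this means that $e V_t q \xi = V_0 D_t q \xi = 0$. By \eqref{eq.error}, we get $\|e \Delta_\gamma(q) V_t \xi\| \leq |q|_t$. So for $x \in qMq$, we have $|\Phi_t(\Delta_\gamma(x) e)| \leq \|x\| \, |q|_t$. Letting $t \to 0$ and using \eqref{eq.Psi}, the theorem is proven.\hfill\qedsymbol

\section{Proof of Theorem \ref{thm.cartan}}

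Put $B = \rL^\infty(X)$, $\cG = \cN_M(A)$ and $P = \cG''$. By the conjugacy criterion in Section \ref{sec.intertwine}, it is enough to prove that $A \prec_M B$. Assume the contrary and take $(a_k)$ as in \eqref{eq.escape}. Since $P \subset M$ has finite index, it has a Pimsner--Popa basis \cite{PP84}: there are $y_1 = 1, y_2,\ldots,y_n \in M$ such that
$$x = \sum_j y_j E_P(y_j^* x) = \sum_j E_P(x y_j) y_j^* \quad\text{for all}\;\; x \in M \; .$$
When $A$ is a Cartan subalgebra, $n = 1$. The abelian algebra $A$ is amenable relative to $B$, so that Theorem \ref{thm.key} provides a functional $\Psi$.

\vspace{1ex}

{\bf\boldmath The functional $\Psi$ is zero.} We induce $\Psi$ from $P$ to $M$, as in \cite[Section 2.3]{PV12}. Omitting $\Delta_\eta$ from the notation, put $\Psi'(S) = \sum_j \Psi(y_j^* S y_j)$. For $x \in M$, we have
$$\Psi'(Sx) = \sum_{j,l} \Psi\bigl(y_j^* S y_l \, E_P(y_l^* x y_j)\bigr) = \sum_{j,l} \Psi\bigl(E_P(y_l^* x y_j) \, y_j^* S y_l\bigr) = \Psi'(xS) \; .$$
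So $\Psi'$ is invariant under every $\Ad(\eta_g \ot u_g)$, and $T \mapsto \Psi'(T \ot 1)$ is an $\Ad \eta$-invariant positive functional on $\B(K)$. Since $\eta$ is nonamenable, $\Psi'(1) = 0$. Hence $\Psi = 0$, and Theorem \ref{thm.key} says that
$$\eps_t := \sup \{|a|_t \mid a \in \cU(A)\} \to 0 \quad\text{as}\;\; t \to 0 \; .$$

{\bf\boldmath The case where $c$ is proper.} For every $t > 0$, we have $\|\psi_{t/2}(a_k)\|_2 \to 0$, so that $\eps_t = \sqrt{2}$. This is a contradiction.

\vspace{1ex}

{\bf\boldmath The case where $c$ is unbounded and $\eta$ is mixing.} We first show, following \cite[Theorem 4.5]{Pe06} and \cite[Theorem 2.5]{CP10}, that
\begin{equation}\label{eq.onG}
|u|_t \leq 2 \eps_t \quad\text{for all}\;\; u \in \cG \; .
\end{equation}
Apply Section \ref{sec.deform} to $\cH = \rL^2(M)$, graded by $\cH_g = \rL^2(B) u_g$. The vector $\widehat{u}$ is tracial. Put $\delta = (1-e) V_t \widehat{u}$ and $a_k' = u^* a_k u \in \cU(A)$. Since $a_k u = u a_k'$, formula \eqref{eq.error} gives
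\begin{equation}\label{eq.almost}
\|a_k \cdot \delta - \delta \cdot a_k'\| \leq 2 \eps_t \quad\text{for all}\;\; k \; .
\end{equation}
On the other hand, for $f,f' \in K \ot F \subset F$ and $z,z' \in M$, we have
$$\bigl|\langle a_k \cdot (f \ot \widehat{z}) , (f' \ot \widehat{z'}) \cdot a_k' \rangle\bigr|^2 \leq \|z\|^2 \, \|z'\|^2 \sum_{g \in \Gamma} |\langle \gamma_g f,f' \rangle|^2 \, \|(a_k)_g\|_2^2 \; .$$
The right hand side tends to $0$ by \eqref{eq.escape}, because $\eta \ot \gamma$ is mixing. Approximating $\delta$ by sums of such elementary tensors, we get $\langle a_k \cdot \delta,\delta \cdot a_k' \rangle \to 0$. So \eqref{eq.almost} implies that $2 \|\delta\|^2 \leq 4 \eps_t^2$. Since $2\|\delta\|^2 = 2 - 2 \|\psi_t(u)\|_2^2 \geq |u|_t^2$, we obtain \eqref{eq.onG}.

Next consider the $M$-$M$-bimodule associated with $\psi_t$. It contains a unit vector $\zeta$ with $\langle x \zeta y,\zeta \rangle = \tau(\psi_t(x) y)$, so that $|x|_t = \|x \zeta - \zeta x\|$. In particular, $|\,\cdot\,|_t$ is a seminorm satisfying $|xy|_t \leq |x|_t \, \|y\| + \|x\| \, |y|_t$. The vector of smallest norm in the closed convex hull of $\{u \zeta u^* \mid u \in \cG\}$ commutes with $\cG$, and hence with $P$. By \eqref{eq.onG}, it lies within $2 \eps_t$ of $\zeta$. So $|y|_t \leq 4 \eps_t \|y\|$ for all $y \in P$. Writing $u_g = \sum_j y_j E_P(y_j^* u_g)$, we find that
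$$\bigl(2 - 2 \exp(-t \|c(g)\|^2)\bigr)^{1/2} = |u_g|_t \leq \sum_j \|y_j\| \, \bigl( |y_j|_t + 4 \eps_t \|y_j\| \bigr) \quad\text{for all}\;\; g \in \Gamma \; .$$
The right hand side does not depend on $g$ and is less than $1$ for small $t$. So $c$ is bounded. This contradiction ends the proof.\hfill\qedsymbol

\section{Proof of Theorem \ref{thm.solid}}

Put $P = \cN_M(A)''$ and take $(a_k)$ as in \eqref{eq.escape}. Since $c$ is proper, the second property in Theorem \ref{thm.key} applies with $q = 1$. We get a $\Delta_\eta(P)$-central state $\Psi$ on $\B(K) \ovt M$ with $\Psi \circ \Delta_\eta = \tau$. It remains to construct a unital completely positive map $\langle M,e_B \rangle \to \B(K) \ovt M$ that extends $\Delta_\eta$. Indeed, such a map has $M$ in its multiplicative domain, so that its composition with $\Psi$ is a $P$-central state extending $\tau$.

The left action of $\langle M,e_B \rangle$ on \eqref{eq.basic} commutes with the right action of $M$. It thus defines a $*$-homomorphism $\iota : \langle M,e_B \rangle \to \B(\ell^2(\Gamma)) \ovt M$ that extends $\Delta_\lambda$. Since $\eta$ is weakly contained in $\lambda$, Arveson's theorem gives a unital completely positive map $\kappa : \B(\ell^2(\Gamma)) \to \B(K)$ with $\kappa(\lambda_g) = \eta_g$. Applying $\kappa$ to matrix entries, with respect to an orthonormal basis of $\rL^2(M)$, we get a unital completely positive map
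$$\kappa \ot \id : \B(\ell^2(\Gamma)) \ovt M \to \B(K) \ovt M \quad\text{with}\quad (\id \ot \vphi) \circ (\kappa \ot \id) = \kappa \circ (\id \ot \vphi)$$
for all $\vphi \in M_*$. The functionals $\vphi = \tau(\,\cdot\; u_h^* b)$, with $b \in B$ and $h \in \Gamma$, are total in $M_*$. They satisfy $(\id \ot \vphi) \Delta_\pi(x) = \tau(x_h b) \, \pi_h$ for all $x \in M$ and every representation $\pi$. Hence $(\kappa \ot \id) \circ \Delta_\lambda = \Delta_\eta$, and $(\kappa \ot \id) \circ \iota$ is the required map.\hfill\qedsymbol

\end{document}
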